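\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wV}{\widetilde{V}}

\begin{document}

\title[Recovering the Frobenius action from the fixed loci]{A short proof of Ducrohet's theorem on the Frobenius action in genus $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $2$, or a non-hyperelliptic curve of genus $3$, in characteristic $3$, $5$ or $7$. For $X$ general, Ducrohet showed that the Frobenius pull-back of rank $2$ bundles extends to a rational map between $2\Theta$ linear systems which can be recovered from the fixed loci of the points of order $2$ of the Jacobian. We give a short proof, which treats the six cases together and needs no generality assumption. It rests on an elementary count of multiplicities: for every $g\geq2$, a hypersurface containing these fixed loci has degree at least $g+6$.
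\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, connected, projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of odd characteristic $p$. Write $J$ for its Jacobian, $\Theta$ for a symmetric theta divisor, and $S_X$ for the moduli space of semi-stable bundles of rank $2$ and trivial determinant. An index $1$ marks the same objects for the Frobenius twist $X_1$. Pulling back along the relative Frobenius $F:X\to X_1$ gives the generalized Verschiebung $V_2:S_{X_1}\dashrightarrow S_X$. One reason to study it is the link, found by Lange and Stuhler \cite{LS}, between Frobenius-periodic bundles and representations of the fundamental group.

By the work of Narasimhan and Ramanan \cite{NR1,NR2}, the space $S_X$ is $|2\Theta|\cong\PP^3$ in genus $2$, and is a quartic in $|2\Theta|\cong\PP^7$ for a non-hyperelliptic curve of genus $3$. One may therefore ask for equations of $V_2$. Laszlo and Pauly \cite{LP} found them for $g=2$ and $p=3$. Ducrohet reached further cases, first in genus $2$ \cite{Du1} and then in genus $3$ \cite{Du2}, by restricting to the \emph{fixed spaces}, by which we mean the components of the fixed loci in $|2\Theta_1|$ of the non-zero elements of $J_1[2]$. We reprove his main result \cite[Theorem 1.1]{Du2}, stated there for a general curve, in the following form.

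\begin{theorem}\label{main}
Let $p=3$, $5$ or $7$, and let $X$ have genus $2$ or be non-hyperelliptic of genus $3$. Then $V_2$ extends to a rational map $\wV:|2\Theta_1|\dashrightarrow|2\Theta|$ given by forms of degree $p$. Any such extension restricts to a rational map on each fixed space, and is completely determined by these restrictions: no other rational map $|2\Theta_1|\dashrightarrow|2\Theta|$ given by forms of degree $p$ has the same ones.
\end{theorem}

As in \cite{Du2}, the main point is that a form of degree $p$ is determined by its restrictions to the fixed spaces. Ducrohet considers forms invariant under a maximal isotropic subgroup. He lists their monomials, computes the restrictions of these, and arrives at a linear system for each pair $(g,p)$, whose solution is left to the reader. We work with an arbitrary form and look at its least multiplicity on a certain finite set of points, which come six at a time on lines. Counting the roots of one binary form then shows that the degree is at least $g+5$, and a comparison of three coefficients excludes equality (Proposition \ref{key}). Prym varieties, ordinarity, and the results of Mochizuki and Osserman on the base locus, all used in \cite{Du2}, are not needed.

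The points in question are well known. For $g=2$ they form, with the $30$ fixed lines, Klein's configuration. Pokora, Szemberg and Szpond \cite[\S3]{PSS} use the six points on each line, together with B\'ezout's theorem, to show that no complex quintic contains Klein's $60$ points. For arbitrary $g$ the points are the stabilizer states of quantum information theory, where divisibility by the sextic $xy(x^4-y^4)$ has also been exploited, for $g=1$, by Rizzo and Leone \cite{RL}.

\section{Vector bundles and theta bases}

\subsection{The moduli space and the action of $J[2]$}\label{background}

We recall the classical setting of the theorem. The space $S_X$ is an integral projective variety, smooth at its stable points. The other points form the image ${\rm Kum}_X$ of the morphism $b:J\to S_X$, $j\mapsto[j\oplus j^{-1}]$. The group $J[2]$ acts on $S_X$ by tensor product and on $|2\Theta|$ by translation. The theta map $D:S_X\to|2\Theta|$ is equivariant and satisfies $(D\circ b)^*\OO(1)\cong\OO(2\Theta)$; see \cite[\S2]{Be}. In particular $\dim{\rm Kum}_X=g$.

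If $g=2$, then $D$ is an isomorphism \cite{NR1}. If $X$ is non-hyperelliptic of genus $3$, then $D$ is an isomorphism onto a quartic hypersurface \cite{NR2}. These references work over $\mathbb C$. The same descriptions in odd characteristic (see \cite{LP} and \cite[\S1]{Du2}) are presupposed by the statement of Ducrohet's theorem, and we take them as known, as he does. We regard $S_X$ as a subvariety of $|2\Theta|$, and likewise for $X_1$.

\subsection{Fixed spaces and vertices}\label{theta}

In this subsection $g\geq2$ is arbitrary. Put $W_1=H^0(J_1,\OO(2\Theta_1))$ and $H=\mathbb F_2^g$. By Mumford's theory of theta groups \cite[\S1]{Mu}, there is a basis $(e_a)_{a\in H}$ of $W_1$ in which $J_1[2]$ acts on $|2\Theta_1|$ as the group $G\subset{\rm PGL}(W_1)$ of the $2^{2g}$ transformations
\begin{equation}\label{heis}
e_a\longmapsto(-1)^{v\cdot a}e_{a+u}\qquad(u,v\in H).
\end{equation}
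We call \emph{theta basis} any basis in which $G$ has this description. A \emph{vertex} is a point of $|2\Theta_1|$ spanned by a member of some theta basis.

The operators \eqref{heis} commute up to sign, and the sign defines a non-degenerate alternating form on $G$. Each non-zero element of $G$ lifts to an involution of $W_1$, whose two eigenspaces give its two fixed spaces.

\begin{lemma}\label{config}
Let $(e_a)$ be a theta basis.

\textup{(1)} Any $g$ of the points $[e_a]$ lie in a common fixed space.

\textup{(2)} If $a\neq a'$, the six points $[e_a]$, $[e_{a'}]$ and $[e_a+\zeta e_{a'}]$, where $\zeta^4=1$, are vertices.

\textup{(3)} Given two fixed spaces, there is a third which meets each of them in a linear space of dimension $2^{g-2}-1$.
\end{lemma}

\begin{proof}
(1) Any $g$ elements of $H$ lie in an affine hyperplane $v\cdot a=c$, with $v\neq0$. Take $u=0$ in \eqref{heis}.

(2) Relabelling a theta basis by an affine automorphism of $H$ gives a theta basis, so we may take $a=0$ and $a'=(1,0,\dots,0)$. Write $W_1=k^2\otimes k^{2^{g-1}}$ by separating the first coordinate of $H$. Then $G$ is the product of the corresponding groups for the two factors, the first being $\{t\mapsto\pm t^{\pm1}\}\subset{\rm PGL}_2$. The automorphism
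\[
e_0\mapsto e_0+\zeta e_1,\qquad e_1\mapsto e_0-\zeta e_1
\]
of $k^2$ induces $\phi(t)=\zeta(1-t)/(1+t)$. It normalizes this first group, since $\phi(1/t)=-\phi(t)$ and $\phi(-t)=\zeta^2/\phi(t)$. Its tensor product with the identity thus normalizes $G$, and carries $(e_a)$ to a theta basis containing $e_a+\zeta e_{a'}$.

(3) Let the two spaces belong to $\tau$ and $\tau'$, possibly equal. At least four elements of $G$ are orthogonal to both, so one of them, say $\sigma$, lies outside $\{0,\tau,\tau'\}$. The lifts of $\sigma$ and $\tau$ commute. By non-degeneracy $G$ permutes their four joint eigenspaces transitively, so each has dimension $2^{g-2}$. The same holds for $\sigma$ and $\tau'$. Either fixed space of $\sigma$ will do.
\end{proof}

\section{Pull-back by Frobenius}

Here $X$ has genus $2$ or is non-hyperelliptic of genus $3$, and $p$ is any odd prime. The arguments of this section are standard. We write $V:J_1\to J$ for the pull-back of line bundles by $F$, an isogeny of degree $p^g$.

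\subsection{The base locus}

A strictly semi-stable bundle of rank $2$ and degree $0$ is an extension of line bundles of degree $0$, so its pull-back is semi-stable. The set $\mathcal B\subset S_{X_1}$ of bundles destabilized by $F$ therefore consists of stable points. It is closed, because semi-stability is open in families, and $V_2$ is a morphism on $U=S_{X_1}\setminus\mathcal B$.

\begin{lemma}\label{base}
The set $\mathcal B$ has codimension at least $3$ in $S_{X_1}$, and it meets no fixed space.
\end{lemma}

\begin{proof}
The closed subsets $\mathcal B$ and ${\rm Kum}_{X_1}$ of $\PP^{2^g-1}$ are disjoint, so $\dim\mathcal B+g<2^g-1$. Thus $\dim\mathcal B\leq0$ if $g=2$, and $\dim\mathcal B\leq3$ if $g=3$.

Suppose that $[E]\in\mathcal B$ is fixed by $\tau\in J_1[2]$. As $E$ is stable, $E\cong E\otimes\tau$. The destabilizing line subbundle $L$ of $F^*E$ is unique, so $L\cong L\otimes F^*\tau$. Hence $V(\tau)=0$, and $\tau=0$ since $V$ has odd degree.
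\end{proof}

\subsection{Extending the Verschiebung}

Fix coordinates on $|2\Theta|$. By a \emph{system} we mean a $2^g$-tuple of forms of degree $p$ on $|2\Theta_1|$. The following proposition contains the formula $V_2^*\OO(1)\cong\OO(p)|_U$ of Laszlo and Pauly \cite{LP}, which is easily obtained directly in our two cases.

\begin{proposition}\label{extension}
There is a system $\mathbf v$ whose restriction to $S_{X_1}$ is non-zero and defines $V_2$. This restriction is unique up to a scalar, and it vanishes at no point of $U$.
\end{proposition}

\begin{proof}
Since $\mathcal B$ lies in the smooth locus and has codimension at least $2$, line bundles on $U$ and their sections extend to $S_{X_1}$. By the Grothendieck--Lefschetz theorem, the Picard group of a projective complete intersection of dimension at least $3$ is generated by $\OO(1)$ \cite[XII, Corollaire 3.7]{SGA2}. So $V_2^*\OO(1)\cong\OO(d)|_U$ for some $d\geq0$. From $V_2\circ b_1=b\circ V$ we get $V^*\OO(2\Theta)\cong\OO(2d\,\Theta_1)$, and top self-intersections give $p^g=d^g$. Thus $d=p$.

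The coordinates of $|2\Theta|$ therefore pull back to sections of $\OO_{S_{X_1}}(p)$ with no common zero on $U$. These come from forms of degree $p$: this is clear for $g=2$, and follows from $H^1(\PP^7,\OO(p-4))=0$ for $g=3$. Any other system defining $V_2$ is, on $U$, the product of this one by a regular function, and regular functions on $U$ are constant.
\end{proof}

\begin{remark}
As in \cite{Du2}, the extension can be chosen equivariant, although we do not need this. Lift each pair $(\tau,V(\tau))$, $\tau\in J_1[2]$, to a pair of linear involutions. These pairs commute up to signs, so they generate a finite $2$-group acting on systems. As $V_2$ is equivariant, the line spanned by $\mathbf v|_{S_{X_1}}$ is stable under this group. By Maschke's theorem it lifts to a stable line of systems.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{From rational maps to forms}

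We deduce the theorem from the following statement, which involves only the group $G$ of \S\ref{theta}.

\begin{proposition}\label{key}
Let $g\geq2$. A non-zero form which vanishes on all the fixed spaces has degree at least $g+6$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{extension} provides an extension. Let $\mathbf v$ be a system defining any one of them. By Proposition \ref{extension} and Lemma \ref{base}, for every fixed space $\Lambda$,
\begin{equation}\label{nozero}
\mathbf v\text{ vanishes at no point of }\Lambda\cap S_{X_1}.
\end{equation}
Now $S_{X_1}$ is the whole space if $g=2$ and a hypersurface if $g=3$. It therefore meets every closed subvariety of $|2\Theta_1|$ of dimension at least $2^{g-2}-1$, and in particular every hypersurface of $\Lambda$. So the entries of $\mathbf v|_\Lambda$ are not all zero and have no common factor. In particular they define a rational map on $\Lambda$.

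Let $\mathbf w$ be a system defining a rational map with the same restrictions. Then $\mathbf w|_\Lambda=c_\Lambda\mathbf v|_\Lambda$ for some rational function $c_\Lambda$ on $\Lambda$. The denominator of $c_\Lambda$ divides all the entries of $\mathbf v|_\Lambda$, so $c_\Lambda$ is a constant. If two fixed spaces meet in dimension $2^{g-2}-1$, they share a point of $S_{X_1}$, and their constants agree by \eqref{nozero}. By Lemma \ref{config}(3), all the $c_\Lambda$ have the same value $c$.

The entries of $\mathbf w-c\mathbf v$ thus vanish on all the fixed spaces. They have degree $p\leq7<g+6$, so $\mathbf w=c\mathbf v$ by Proposition \ref{key}.
\end{proof}

\subsection{Counting multiplicities}

\begin{proof}[Proof of Proposition \ref{key}]
Let $P$ be such a form, of degree $d$, and let $m$ be the least multiplicity of $P$ at a vertex. Choose a theta basis containing a vertex where this minimum is reached, and use the dual coordinates. If $x$ is the coordinate corresponding to that vertex, the highest power of $x$ occurring in $P$ is $x^{d-m}$. By Lemma \ref{config}(1), every monomial of $P$ involves at least $g+1$ different coordinates. Hence $m\geq g$.

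For any two distinct coordinates $y,z$ (one of which may be $x$), write
\[
P=\sum_M f_M(y,z)\,M,
\]
where $M$ runs over the monomials in the remaining coordinates. At a point $q$ of the line where these remaining coordinates vanish, the multiplicity of $P$ is $\min_M({\rm ord}_q f_M+\deg M)$. By Lemma \ref{config}(2), the six roots of $yz(y^4-z^4)$ on this line are vertices, so the multiplicity is at least $m$ at each of them. Therefore
\begin{equation}\label{divides}
\bigl(yz(y^4-z^4)\bigr)^{m-\deg M}\ \text{ divides }\ f_M\qquad\text{whenever }\deg M<m.
\end{equation}

Take a monomial of $P$ divisible by $x^{d-m}$, and let $y$ be any other coordinate occurring in it. Write it as $x^{d-m}y^sM$, with $s\geq1$ and $M$ prime to $xy$. Then $\deg M=m-s$, and $f_M(x,y)$ is non-zero of degree $d-m+s$. By \eqref{divides} we have $d-m+s\geq6s$, so
\[
d\ \geq\ m+5s\ \geq\ g+5 .
\]

Suppose that $d=g+5$. Then $m=g$, and $s=1$ for every choice of $y$. As $g\geq2$, our monomial has the form $x^5yzN$, with $N$ of degree $m-2$ and prime to $xyz$. Let $\alpha\neq0$, $\beta$ and $\gamma$ be the coefficients in $P$ of
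\[
x^5yzN,\qquad xy^5zN,\qquad xyz^5N .
\]
By \eqref{divides}, the sextic $f_{zN}(x,y)$ is a scalar multiple of $x^5y-xy^5$, so $\alpha+\beta=0$. The pairs $y,z$ and $z,x$ give in the same way $\beta+\gamma=0$ and $\gamma+\alpha=0$. Hence $2\alpha=0$, which is impossible in odd characteristic.
\end{proof}

\begin{remark}
Proposition \ref{key} contains the injectivity statement \cite[Proposition 4.1]{Du2}, with no invariance condition on the form. In particular it covers the invariant monomials in genus $3$ with five odd exponents, such as $x_{000}x_{100}x_{101}x_{110}x_{111}$, which are absent from the list in \S4.2 of the arXiv version of \cite{Du2}.
\end{remark}

\begin{remark}
The bound is sharp for $g=2$. Consider the octic
\[
(x_{00}^2x_{10}^2-x_{01}^2x_{11}^2)(x_{00}^2x_{11}^2-x_{01}^2x_{10}^2).
\]
Each of its monomials involves three coordinates, so it vanishes on the fixed lines with $u=0$. On a fixed line with $u\neq0$ one has $x_{a+u}^2=(-1)^{u\cdot v}x_a^2$ for all $a$. This kills the first factor if $u=01$ or $11$, and the second if $u=10$. For $p\geq11$, adding a non-zero multiple of this octic to one entry of $\mathbf v$ changes the rational map without changing its restrictions. So in genus $2$ the hypothesis $p\leq7$ of Theorem \ref{main} cannot be dropped.
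\end{remark}

\end{document}
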